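\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title[The sharp remainder for perturbed Toeplitz matrices]{The sharp remainder in the Weyl law for general Toeplitz matrices with Gaussian perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the eigenvalues in a smooth domain of an $N\times N$ Toeplitz matrix perturbed by $\delta$ times a complex Gaussian matrix. For continuous symbols crossing the boundary transversally, we replace the remainder $o(N)$ of Sj\"ostrand and Vogel by $\mO(\ell\ln(2+N/\ell)+N^2\delta^2)$, where $\ell=\ln(1/\delta)$. For their class of symbols and $e^{-o(N)}\le\delta\le N^{-1-\epsilon}$, the normalized remainder is asymptotically confined to an explicit interval, given by winding numbers and crossing angles. For generic symbols every point of this interval is a limit point, provided that $\delta$ decays faster than every power of $N$ or that the winding numbers involved are $0$ or $\pm1$.
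\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

Let $p\in C(S^1)$ have Fourier coefficients $a_\nu=\widehat p(\nu)$, $\nu\in\mathbf Z$. We regard $\C^N$ as the space of polynomials in $\zeta$ of degree $<N$ inside $L^2(S^1,d\theta/2\pi)$, with orthogonal projection $\Pi_N$. The \emph{Toeplitz matrix} with symbol $p$ is
\[
P_N=T_N(p)=\Pi_Np\Pi_N=(a_{j-k})_{0\le j,k<N}.
\]
Let $\mW$ and $\mW^1\subset C^1(S^1)$ be the Banach algebras with norms $\sum|a_\nu|$ and $\sum(1+|\nu|)|a_\nu|$. Let $\Pi_+$ and $\Pi_-$ be the projections onto the frequencies $\ge0$ and $<0$.

The spectrum of multiplication by $p$ is the curve $\gamma=p(S^1)$. For $z\notin\gamma$, the Toeplitz operator $T(p-z)=\Pi_+(p-z)\Pi_+$ is Fredholm, and its index is minus the winding number of $p-z$, see \cite{BoSi99}. The eigenvalues of $P_N$ can stay far from $\gamma$, as the nilpotent example $p(\zeta)=\zeta$ shows. Sj\"ostrand and Vogel \cite{SjVo2} proved that a small random perturbation distributes them along $\gamma$ according to a Weyl law, with a remainder $o(N)$. They remarked that numerical experiments point to a smaller remainder. The purpose of this paper is to find its size.

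\subsection{Small Gaussian perturbation}
Let $Q$ be an $N\times N$ matrix whose entries are independent standard complex Gaussian variables, with density $\pi^{-1}e^{-|x|^2}$, and put
\[
P_N^\delta=P_N+\delta Q,\qquad\delta>0 .
\]

\subsection{Eigenvalue asymptotics in smooth domains}
Fix an open set $\Omega\Subset\C$ with smooth boundary. Counting eigenvalues with multiplicity and writing $|\cdot|$ for arc length, define the remainder
\[
R_N=R_N(p)=\#(\sigma(P_N^\delta)\cap\Omega)-\frac N{2\pi}|p^{-1}(\Omega)| .
\]
We use two conditions.
\begin{itemize}
\item[(H1)] Whenever $p(e^{i\theta})\in\partial\Omega$, the derivative $\partial_\theta p(e^{i\theta})$ exists, is non-zero and is transversal to $\partial\Omega$.
\item[(H2)] $p$ is injective on $p^{-1}(\partial\Omega)$.
\end{itemize}
Let $\mU$ be the set of $p\in\mW^1$ satisfying both. It is open in $\mW^1$, and it is the class of \cite[Theorem 1.1]{SjVo2}. That theorem, in the arXiv version of May 2019, states that $R_N=o(N)$ with probability $\ge1-e^{-N^{\delta_0}}$, when $e^{-N^{\delta_0}}\le\delta\ll N^{-\delta_1}$, $0<\delta_0<1$, $\delta_1>3/2$.

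\begin{theo}\label{t1}
Let $p\in C(S^1)$ satisfy {\rm(H1)}. There is a constant $C$ such that for all $N\ge2$, $0<\delta\le N^{-1/2}$ and $\ell\ge\ln(1/\delta)$,
\begin{equation}\label{m1}
|R_N|\le C\Big(\ell\ln\big(2+N/\ell\big)+N^2\delta^2\Big)
\end{equation}
with probability $\ge1-e^{-\ell}$.
\end{theo}

Under the hypotheses of \cite{SjVo2} this gives $\mO(N^{\delta_0}\ln N)$ with the same probability. For $\delta=N^{-s}$, $s\ge1$, it gives $\mO(\ln^2N)$. With $\ell=\ln(1/\delta)$, the bound is $o(N)$ whenever $e^{-o(N)}\le\delta\le o(N^{-1/2})$. No decay of the $a_\nu$ is assumed.

\subsection{The sharp constants and related results}
Let $p\in\mU$. A \emph{side} $e$ consists of a crossing point $z_e=p(\zeta_e)\in\gamma\cap\partial\Omega$ and one of the two half-planes bounded by the tangent to $\gamma$ at $z_e$. In this half-plane we use polar coordinates $(r,\phi)$, $0<\phi<\pi$, centered at $z_e$. They are oriented so that $\Omega$ is given to first order by $\phi<\alpha_e$, which defines the crossing angle $\alpha_e\in\,]0,\pi[$. Let $\kappa_e$ be the winding number of $p-z$ when $\phi=\pi/2$ and $r$ is small. Put
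\[
c_-(p)=\frac1{2\pi}\sum_e\frac{|\kappa_e|}{\alpha_e},\qquad
c_+(p)=\frac1{2\pi}\sum_e\frac{|\kappa_e|}{\pi-\alpha_e}.
\]
The two winding numbers at a crossing point differ by $1$, so $c_\pm>0$ as soon as $\gamma$ meets $\partial\Omega$. Fix a sequence $\delta=\delta(N)$ with
\begin{equation}\label{range}
\ln(1/\delta)=o(N),\qquad\delta\le N^{-\delta_1}\ \text{ for some }\delta_1>1,
\end{equation}
and write
\[
L=\ln\frac1{N\delta},\qquad\Lambda_N=L\ln\frac NL .
\]

\begin{theo}\label{t2}
Under \eqref{range}, for every $p\in\mU$,
\[
\E\,\dist\big(R_N/\Lambda_N,\ [-c_-(p),c_+(p)]\big)\longrightarrow0,\qquad N\to\infty .
\]
\end{theo}

\begin{theo}\label{t3}
Assume \eqref{range}, and consider either of the following cases:
\begin{itemize}
\item[(A)] $L/\ln N\to\infty$ and $\mathcal V=\mU$;
\item[(B)] $\mathcal V=\{p\in\mU;\ |\kappa_e|\le1\text{ for all }e\}$.
\end{itemize}
For $p$ in a dense $G_\delta$ subset of $\mathcal V$, every point of $[-c_-(p),c_+(p)]$ is the limit in mean of a subsequence of $R_N/\Lambda_N$. In case {\rm(A)} the same holds in $\mU\cap C^\infty$ with the $C^\infty$ topology.
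\end{theo}

Case (B) covers Jordan curves. For example, let $\delta=N^{-s}$, $s>1$, and let $\partial\Omega$ cut the unit circle twice at right angles. For generic $p$ near $\zeta$,
\[
\limsup_{N\to\infty}\frac{\pm\E R_N}{\ln^2N}=(s-1)c_\pm(p),
\]
and $c_\pm(p)$ is close to $2/\pi^2$. Thus a remainder $\mO(\ln N)$ is false for general symbols, and \eqref{m1} with $\ell=\ln(1/\delta)$ has the optimal order throughout the range \eqref{range}. We do not determine the best constants when $\delta$ is a power of $N$ and some $|\kappa_e|\ge2$. Nor do we claim that the term $N^2\delta^2$ is optimal.

The closest earlier result is \cite[Theorem 2.1]{SjVo1}. For band matrices and a smaller range of $\delta$ it gives the remainder $\mO(N^{\epsilon}\ln N)$, and it is noted there that $\mO(\ln^2N)$ can be reached with a weaker probability. O'Rourke and Wood \cite{OW} prove a local law for smooth test functions, allowing the bandwidth to grow slowly. Eigenvalues and small singular values near $\gamma$ are studied for band matrices in \cite{BVZ}. For the limiting distribution see \cite{BPZ1,BPZ2} (band matrices), \cite{Ba25} (a survey, with results for continuous symbols) and \cite{No26} (twisted Toeplitz matrices with rough symbols).

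Several of our tools have known models. The comparison matrix of Section \ref{unp} is a weighted version of the decomposition ``circulant plus low rank plus small norm'' used in preconditioning \cite{ChYe92}. Comparison with a second deterministic matrix is also the method of \cite{OW}. Moment formulas of the kind used in Section \ref{det} are classical, see \cite{FyKh07,FoRa09}. The reduction of a perturbed determinant to singular values truncated near the noise level goes back to \cite{BPZ1}. Section \ref{sv} makes the splitting phenomenon of Roch and Silbermann \cite[Chapter 4]{BoSi99} uniform up to the curve.

\section{The unperturbed operator}\label{unp}

Until the end of Section \ref{ce}, $p$ is continuous and satisfies (H1). Then $Z=p^{-1}(\partial\Omega)$ is finite. Put
\[
\varpi(\zeta)=\prod_{\zeta_0\in Z}(\zeta-\zeta_0),\qquad r=r(z)=\min\big(1,\dist(z,p(Z))\big).
\]
By (H1), $|\varpi(\zeta)|\le C\dist(p(\zeta),\partial\Omega)$ and $r(p(\zeta))\le C|\varpi(\zeta)|$. Hence
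\[
|\varpi(\zeta)|+r(z)\le C\big(|p(\zeta)-z|+\dist(z,\partial\Omega)\big).
\]
So for small $\epsilon_0>0$ the set $W=W_0=\{z;\ \dist(z,\partial\Omega)\le\epsilon_0r(z)\}$ satisfies
\begin{equation}\label{adm}
|p(\zeta)-z|\ge c_0\big(|\varpi(\zeta)|+r(z)\big),\qquad\zeta\in S^1,\ z\in W,
\end{equation}
with some $c_0>0$. In what follows $W$ is any fixed bounded Borel set containing $W_0$ for which \eqref{adm} holds.

\begin{prop}\label{model}
There are constants $C,k_0$ and $N\times N$ matrices $B$ such that
\begin{itemize}
\item[(i)] $\|B\|\le C$ and $\operatorname{rank}(P_N-B)\le k_0$;
\item[(ii)] if $z\in W$ and $r(z)\ge1/N$, then $\|(B-z)^{-1}\|\le C/r$ and $\|(B-z)^{-1}\|_\HS^2\le CN/r$;
\item[(iii)] $\#(\sigma(B)\cap\Omega)=\frac N{2\pi}|p^{-1}(\Omega)|+\mO(1)$.
\end{itemize}
\end{prop}

\begin{proof}
Subtract from $p$ its Lagrange interpolation polynomial on $Z$ and divide by $\varpi$. The result is continuous by (H1). Approximating it uniformly, we get
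\[
p=p_0+\varpi g,\qquad\|g\|_\infty\le c_0/8,
\]
where $p_0$ is a Laurent polynomial. We shall only use $\|g\|_\infty\le c_0/4$.

Define a unitary matrix $U$ by $U\zeta^j=\zeta^{j+1}$ for $j<N-1$ and $U\zeta^{N-1}=e^{i\theta_0}$. Its eigenvalues are equally spaced on $S^1$, and we choose $\theta_0$ so that they avoid $Z$. Set
\[
B_s=p_0(U)+sT_N(g)\varpi(U),\quad0\le s\le1,\qquad B=B_1 .
\]
Then $B\zeta^j=P_N\zeta^j$ unless $j$ is within a fixed distance of $0$ or $N$. This gives (i).

For $z\in W$ we have $|p_0-z|\ge\frac34c_0(|\varpi|+r)$ on $S^1$. Therefore $p_0(U)-z$ is invertible and
\[
B_s-z=(1+K)(p_0(U)-z),\qquad\|K\|\le1/3 .
\]
Since $\sum_{\lambda\in\sigma(U)}(|\varpi(\lambda)|+r)^{-2}\le CN/r$ for $r\ge1/N$, we get (ii).

No $B_s$ has an eigenvalue on $\partial\Omega$, so $B$ and $p_0(U)$ have equally many eigenvalues in $\Omega$. Also $|p-p_0|\le\frac14\dist(p,\partial\Omega)$, so $p_0^{-1}(\Omega)=p^{-1}(\Omega)$. This set is a finite union of arcs, and (iii) follows.
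\end{proof}

\begin{remark}\label{stab}
Suppose that $b$ vanishes on $Z$ and is small in $C^1$. Replacing $g$ by $g+b/\varpi$, we obtain the proposition for $p+b$, with the same $W$ and the same constants. The estimates of Sections \ref{det} and \ref{ce} are therefore uniform in such $b$.
\end{remark}

\section{Determinants}\label{det}

\begin{lemma}\label{gauss}
Let $M$ have singular values $t_1\le\dots\le t_N$, and let $X=M+\delta Q$. Then
\begin{align}
\E|\det X|^2&=\int_0^\infty e^{-s}\prod_j(t_j^2+s\delta^2)\,ds,\label{ga}\\
\E|\det X|^{-1}&\le3\delta^{-1}\prod_{j\ge2}(t_j^2+\delta^2)^{-1/2},\label{gb}\\
\E\ln|\det X|&\ge\sum_j\ln\max(t_j,\delta/2).\label{gc}
\end{align}
\end{lemma}

\begin{proof}
By unitary invariance we may take $M=\operatorname{diag}(t_j)$. Then
\[
\det X=\sum_S\delta^{\#S}\det Q_S\prod_{j\notin S}t_j .
\]
The principal minors $\det Q_S$ are orthogonal and have second moments $(\#S)!$. This proves \eqref{ga}.

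Let $Y$ consist of the last $N-1$ rows of $X$. We have $\det(YY^*)^{-1}=\pi^{1-N}\int e^{-|Y^*x|^2}dx$, where $x=(x_2,\dots,x_N)\in\C^{N-1}$. The vector $Y^*x$ is Gaussian with covariance $\delta^2|x|^2I$, so
\[
\E e^{-|Y^*x|^2}=(1+\delta^2|x|^2)^{-N}e^{-\sum_{j\ge2}t_j^2|y_j|^2},\qquad y=\frac x{\sqrt{1+\delta^2|x|^2}} .
\]
The first factor is the Jacobian of $x\mapsto y$, whose image is the ball $|y|<1/\delta$. Bounding the indicator of this ball by $e^{1-\delta^2|y|^2}$ gives
\[
\E\det(YY^*)^{-1}\le e\prod_{j\ge2}(t_j^2+\delta^2)^{-1}.
\]
Given $Y$, we have $|\det X|=\det(YY^*)^{1/2}|a+\delta g|$ with $a$ fixed and $g$ standard Gaussian. Since $\E|a+\delta g|^{-1}\le\sqrt\pi/\delta$, the Cauchy--Schwarz inequality gives \eqref{gb}.

Finally, consider the quotient of the leading principal minors of orders $j$ and $j-1$. Given the first $j-1$ rows, it has the law of $t_j+sg$ for some $s\ge\delta$. By rotation invariance, $\E\ln|t_j+sg|=\E\ln\max(t_j,s|g|)$. As $\E\ln|g|>-\ln2$, we get \eqref{gc}.
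\end{proof}

Let $dA$ be area measure, and put
\[
u(z)=\ln|\det(P_N^\delta-z)|-\ln|\det(B-z)|,\qquad D_\rho=\{z;\ r(z)<\rho\}.
\]

\begin{prop}\label{ubound}
There is a constant $C_1\ge2$ such that the following holds when
\begin{equation}\label{rho}
\max(1/N,\,C_1N\delta^2)\le\rho\le1/C_1 .
\end{equation}
The matrix $B$ has $\mO(N\rho)$ eigenvalues in $D_\rho$. Moreover, there is a deterministic function $v\ge0$, vanishing outside $D_\rho$, such that $\rho^{-2}\int v\,dA\le CN\rho$ and
\begin{equation}\label{expu}
\E\,e^{|u(z)|-v(z)}\le C\delta^{-k_0-1}\qquad\text{for almost every }z\in W\cup D_\rho .
\end{equation}
\end{prop}

\begin{proof}
Write $\Phi_\eta(M)=\frac12\ln\det(M^*M+\eta^2)$. Let $z'\in W\setminus D_\rho$, $G=(B-z')^{-1}$ and $t=z-z'$. The inequality $\ln\det A\le\tr(A-1)$ for $A=(1-tG)^*(1-tG)+\eta^2G^*G$, together with Proposition \ref{model}(ii), gives
\begin{equation}\label{aff}
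\Phi_\eta(B-z)\le\Phi_0(B-z')-\operatorname{Re}(t\tr G)+C(|t|^2+\eta^2)N/\rho .
\end{equation}
For each $z_0\in p(Z)$ choose $z'\in\partial\Omega$ with $|z'-z_0|=\rho$. By \eqref{aff}, the function
\[
\Phi_0(B-z')-\operatorname{Re}(t\tr G)+9CN\rho-\Phi_0(B-z)
\]
is non-negative on $D(z',3\rho)$. It is superharmonic and equals $9CN\rho$ at $z'$. Let $v$ be its restriction to $D(z_0,\rho)\subset D(z',2\rho)$. The mean value inequality bounds $\int v\,dA$, and Jensen's formula bounds the number of eigenvalues of $B$.

Using also \eqref{aff} with $z'=z$ when $z\in W\setminus D_\rho$, we obtain
\[
0\le\Phi_\eta(B-z)-\Phi_0(B-z)\le v(z)+C\eta^2N/\rho,\qquad z\in W\cup D_\rho .
\]
By Proposition \ref{model}(i) and the interlacing of singular values,
\[
|\Phi_\eta(P_N-z)-\Phi_\eta(B-z)|\le k_0\ln(C/\delta),\qquad\eta\ge\delta .
\]
With $\eta^2=(1+s)\delta^2$, formula \eqref{ga} now gives $\E e^{2(u-v)}\le C\delta^{-2k_0}$, if $C_1$ is large. With $\eta=\delta$, \eqref{gb} gives $\E e^{-u}\le C\delta^{-k_0-1}$. These two bounds imply \eqref{expu}.
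\end{proof}

\section{Counting eigenvalues in smooth domains}\label{ce}

Let $\rho$ satisfy \eqref{rho}. We use functions $\chi_\pm\in C_0^\infty(\C;[0,1])$ such that
\begin{equation}\label{cut}
\begin{gathered}
\pm(\chi_\pm-1_\Omega)\ge0,\qquad\chi_\pm=1_\Omega\ \text{ outside }W\cup D_\rho,\\
|\partial^a\chi_\pm|\le C(r+\rho)^{-|a|},\quad|a|\le2 .
\end{gathered}
\end{equation}
To construct them, take a smooth function $d$ with bounded derivatives, such that $\Omega=\{d<0\}$ and $|d|\asymp\min(1,\dist(\cdot,\partial\Omega))$. Take a smooth $r_\rho\asymp r+\rho$ with $|\partial^ar_\rho|\le Cr_\rho^{1-|a|}$. Let $\chi$ decrease smoothly from $1$ on $]-\infty,-1]$ to $0$ on $[1,\infty[$. Then $\chi_\pm=\chi(Kd/r_\rho\mp1)$ satisfy \eqref{cut} for a large constant $K$.

The distribution $\frac1{2\pi}\Delta u$ is the difference of the eigenvalue counting measures of $P_N^\delta$ and $B$. The matrix $B$ has only $\mO(N\rho)$ eigenvalues in $W\cup D_\rho$. By Proposition \ref{model}(iii), any functions satisfying \eqref{cut} therefore give
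\begin{equation}\label{count}
\pm R_N\le\pm\frac1{2\pi}\int_{W\cup D_\rho}u\,\Delta\chi_\pm\,dA+CN\rho .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $\rho=4\ell/N+C_1N\delta^2$. If $\rho>1/C_1$, then \eqref{m1} follows from $|R_N|\le N$. Otherwise \eqref{rho} holds. The measure $(r+\rho)^{-2}dA$ on $W\cup D_\rho$ has mass $\le C\ln(1/\rho)$. Let $I$ be the average of $|u|-v$ with respect to it. Jensen's inequality and \eqref{expu} give $\E e^I\le Ce^{(k_0+1)\ell}$. Hence $I\le C\ell$ with probability $\ge1-e^{-\ell}$. On this event \eqref{count} gives $|R_N|\le C(\ell\ln(1/\rho)+N\rho)$, which implies \eqref{m1}.
\end{proof}

\section{Small singular values}\label{sv}

From now on $p\in\mU$. For a side $e$ and $\epsilon>0$, consider the sector
\[
\Gamma_e=\{\epsilon\le\phi\le\pi-\epsilon,\ 0<r\le r_0\}.
\]
If $r_0=r_0(\epsilon)$ is small, (H1) and (H2) give \eqref{adm} on $\Gamma_e$, and $p-z$ has winding number $\kappa_e$ there. We shall use the \emph{reflection} $p(\zeta)\mapsto p(1/\zeta)$. It transposes $P_N$, so it preserves singular values, and it changes the signs of the winding numbers.

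We need the following classical theorem \cite{Bax63}, \cite[Chapter III]{GoFe74}. Let $a\in\mW$ have no zeros and winding number $0$, and put $a_\pm=\exp(\Pi_\pm\ln a)\in\mW$. Then $T_n(a)$ is invertible for large $n$, the inverses are uniformly bounded on $\ell^1$ and $\ell^2$, and $T_n(a)^{-1}1\to1/a_+$ in $\mW$. By reflection,
\begin{equation}\label{bax}
\zeta^{-n}T_{n+1}(a)^{-1}\zeta^n\longrightarrow\frac1{a_+(0)a_-}\quad\text{in }\mW .
\end{equation}
This limit is bounded away from zero on $|\zeta|\ge1$.

\begin{lemma}\label{split}
Let $k=|\kappa_e|$ and let $r_0$ be small. There is a constant $C$ such that, for $z\in\Gamma_e$ with $r\ge C/N$, the singular values $t_1\le\dots\le t_N$ of $P_N-z$ satisfy
\[
t_j\le C/N\quad(j\le k),\qquad t_{k+1}\ge r/C .
\]
\end{lemma}

\begin{proof}
Put $f=p-z$. For the upper bound we may assume $\kappa_e=-k<0$, by reflection. Then $\dim\ker T(f)\ge k$. Let $\chi$ be the operator multiplying the $j$th Fourier coefficient by $\min(1,\max(0,j/N))$. Since $p\in\mW^1$, we have $\|[f,\chi]\|\le C/N$.

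If $x\in\ker T(f)$, then $\chi fx=0$, so $f\chi x=[f,\chi]x$. Hence $\|\chi x\|\le C\|x\|/(Nr)\le\|x\|/2$. Moreover $(1-\chi)x\in\C^N$ and $T_N(f)(1-\chi)x=-\Pi_N[f,\chi]x$. The min-max principle gives $t_k\le C/N$.

For the lower bound, let $g=(p-z_e)/(\zeta-\zeta_e)$. This function is in $\mW$ and has no zeros on $S^1$. Put $w=\zeta_e+(z-z_e)/g(\zeta_e)$, so that $||w|-1|\asymp|w-\zeta_e|\asymp r$. By reflection we may now assume $|w|>1$. We have
\[
f=(\zeta-w)g_z,\qquad g_z=g+(g-g(\zeta_e))k_w,\qquad k_w=\frac{w-\zeta_e}{\zeta-w}.
\]
In $\mW$ we have $k_w=\mO(1)$ and $(\zeta-\zeta_e)k_w=\mO(r)$. Also $g-g(\zeta_e)$ is a limit in $\mW$ of Laurent polynomials vanishing at $\zeta_e$. Thus $g_z\to g$ in $\mW$ as $r\to0$.

Put $a=\zeta^{-\kappa_e}g_z$, $n=N-k$ and $\varphi=T_{n+1}(a)^{-1}\zeta^n$. Apply the quoted theorem to $\zeta^{-\kappa_e}g$ and use a Neumann series. For small $r_0$ and large $N$ we get
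\[
\|T_{n+1}(a)^{-1}\|\le C,\qquad\|\varphi\|_{\mW}\le C,\qquad|\varphi(w)|\ge|w|^n/C,
\]
the last bound by \eqref{bax}.

Let $x\in\C^n$ and $y=T_n((\zeta-w)a)x$. Then $T_{n+1}(a)((\zeta-w)x)=y+c\zeta^n$ for some $c\in\C$. Hence
\[
(\zeta-w)x=y'+c\varphi,\qquad\|y'\|\le C\|y\| .
\]
Evaluate at $w$ and use $|y'(w)|\le C|w|^nr^{-1/2}\|y'\|$. This gives $|c|\le Cr^{-1/2}\|y\|$. The function $1/(\zeta-w)$ has sup norm $\mO(1/r)$ and $L^2$ norm $\mO(r^{-1/2})$, so $\|x\|\le C\|y\|/r$. Since $T_n((\zeta-w)a)$ is an $n\times n$ submatrix of $T_N(f)$, we conclude that $t_{k+1}\ge r/C$.
\end{proof}

\section{The sharp constants}

Assume \eqref{range}, so that $\ln N\le\ln(1/\delta)\le CL$. Put
\[
\omega=(\ln(N/L))^{1/2}\to\infty,\qquad\rho=\omega L/N .
\]
For large $N$, \eqref{rho} holds. Also $\Lambda_N=\omega^2L$ and $\int_\rho^{1/\omega}dr/r\sim\omega^2$.

For use in Section \ref{opt} we allow perturbations $b_N$ of the symbol with
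\begin{equation}\label{bN}
b_N|_Z=0,\qquad\|b_N\|_{C^1}\to0,\qquad\|b_N\|_\infty\le1/N .
\end{equation}
Let $t_j(z)$ be the singular values of $M=T_N(p+b_N)-z$, in increasing order. They still satisfy the bounds of Lemma \ref{split} when $r\ge\rho$. Define
\[
\Psi_e(z)=\sum_{j\le|\kappa_e|}\ln\max(t_j(z),\delta).
\]

\begin{prop}\label{red}
Fix a sign $\pm$. For each side let $h_e\in C^\infty([0,\pi];[0,1])$ be equal to $1$ near $0$, equal to $0$ near $\pi$ and constant near $\alpha_e$, with $\pm(h_e-1_{[0,\alpha_e]})\ge0$. Then
\[
\pm R_N(p+b_N)\le\pm\frac1{2\pi}\sum_e\int_\rho^{1/\omega}\!\!\int_0^\pi\Psi_e\,h_e''\,d\phi\,\frac{dr}r+\mathcal E_N,\qquad\E|\mathcal E_N|=o(\Lambda_N).
\]
\end{prop}

\begin{proof}
Choose $\epsilon$ so that $]\epsilon,\pi-\epsilon[$ contains every $\alpha_e$ and the support of every $h_e'$. Take $W=W_0\cup\bigcup_e\Gamma_e$, and let $B$ and $u$ correspond to $p+b_N$ as in Remark \ref{stab}. The functions $h_e(\phi)$ define a smooth function $h$ on $0<r<r_0$. Let $\psi$ be a radial cutoff, equal to $1$ on $\rho\le r\le r_0/2$ and supported in $\rho/2<r<r_0$, with $\partial^a\psi=\mO(r^{-|a|})$. For small $r_0$, the function $\psi h+(1-\psi)\chi_\pm$ satisfies \eqref{cut}. We use it in \eqref{count}.

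By \eqref{expu}, $\E|u|\le v+CL$. The term $CN\rho$ and the integral outside $\rho\le r\le1/\omega$ thus contribute $\mO(N\rho+L\ln\omega)=o(\Lambda_N)$ in mean. On $\rho\le r\le1/\omega$ the Laplacian of the test function is $h_e''/r^2$. There, for $z\in\Gamma_e$ and $k=|\kappa_e|$, put
\[
u_0=\sum_{j>k}\ln t_j-\ln|\det(B-z)| .
\]
We claim that
\begin{equation}\label{claim}
|\nabla u_0|\le C/r,\qquad\E|u-u_0-\Psi_e|\le C .
\end{equation}
Since $\int h_e''d\phi=0$, these bounds let us replace $u$ by $\Psi_e$ at a cost $\mO(\omega^2)=o(\Lambda_N)$ in mean. So it remains to prove \eqref{claim}.

Let $M^+$ be the inverse of $M$ on the singular directions $j>k$, extended by $0$, and let $G=(B-z)^{-1}$. The matrix
\[
M^+-G=\big(M^+M-1-M^+(M-B+z)\big)G
\]
has rank $\le k+k_0$. Its norm is $\le C/r$, because this holds for both $M^+$ and $G$. As $t_k<t_{k+1}$, the function $u_0$ is smooth, and $|\nabla u_0|=|\tr(M^+-G)|\le C/r$.

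It also follows that
\[
\delta^2\sum_{j>k}t_j^{-2}=\delta^2\|M^+\|_\HS^2\le C\delta^2N/r=o(1).
\]
In particular $t_j>\delta$ for $j>k$. Hence $Y=u-u_0-\Psi_e$ equals $\ln|\det(M+\delta Q)|-\sum_j\ln\max(t_j,\delta)$. By \eqref{ga}, $\E e^{2Y}\le\int_0^\infty e^{-s/2}(1+s)^kds$. By \eqref{gc}, $\E Y\ge-k\ln2$. Thus $\E|Y|\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $b_N=0$. By Lemma \ref{split}, $\Psi_e$ takes its values in an interval of length $|\kappa_e|(L+C)$. Therefore
\[
\Big|\int\Psi_eh_e''\,d\phi\Big|\le|\kappa_e|(L+C)\cdot\frac12\int|h_e''|\,d\phi .
\]
For the sign $+$, let $h_e$ fall almost linearly from $1$ to $0$ inside $]\alpha_e,\pi[$. Then $\frac12\int|h_e''|$ can be made arbitrarily close to $1/(\pi-\alpha_e)$. For the sign $-$, let it fall inside $]0,\alpha_e[$, which gives $1/\alpha_e$. Proposition \ref{red} now yields the theorem.
\end{proof}

\section{Optimality}\label{opt}

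We add to the symbol a small oscillating term which makes $\Psi_e$ nearly affine in $\phi$ near $\alpha_e$, with a prescribed slope.

\begin{prop}\label{dense}
In case {\rm(A)} or {\rm(B)}, let $p\in\mathcal V$ be a Laurent polynomial. Let $\mu_e\ne0$ satisfy $-1/\alpha_e<\mu_e<1/(\pi-\alpha_e)$. As $N\to\infty$ through the multiples of a fixed integer, there are smooth $b_N\to0$ in $\mW^1$ such that
\[
\frac{R_N(p+b_N)}{\Lambda_N}\longrightarrow\frac1{2\pi}\sum_e|\kappa_e|\mu_e\quad\text{in mean.}
\]
In case {\rm(A)}, $b_N\to0$ in $C^\infty$.
\end{prop}

\subsection{The perturbed symbol}
At each crossing point, call the side with the larger $|\kappa_e|$ \emph{major} and the other one \emph{minor}. Sides with $\kappa_e=0$ have $\Psi_e=0$ and are left out of the construction. For the others put
\[
n_e=\begin{cases}\max(1,|\kappa_e|-1),&e\text{ major},\\|\kappa_e|+1,&e\text{ minor}.\end{cases}
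\]
Let $N$ be a multiple of all $n_e$. If both sides at a crossing point remain, their $\kappa_e$ have the same sign and their $n_e$ are consecutive integers. In case (B) only major sides remain, and $n_e=1$.

For $z$ near $z_e$, let $w=w(z)$ now be the exact root of $p(w)=z$ near $\zeta_e$. Put $\xi_e=(\zeta/\zeta_e)^{\pm1}$, with the sign for which $|\xi_e(w)|<1$ when $z\in\Gamma_e$. Define
\[
m=\lceil\omega^{1/2}L\rceil,\qquad
\beta_e=e^{-\pi|\lambda_e|/2}\Big(1+\frac mN-\xi_e\Big)^{i\lambda_e}\Big(\frac{1+\xi_e}2\Big)^m,\qquad\lambda_e=\pm\frac{\mu_eL}{n_e}.
\]
This is a smoothed Fisher--Hartwig factor with imaginary exponent, multiplied by a peak function. On $|\xi_e|\le1$ we have $|\beta_e|\le1$, and $|\beta_e|\le e^{-cm}$ outside any fixed neighborhood of $\zeta_e$.

For $z\in\Gamma_e$ with $\rho\le r\le1/\omega$, we have $m/N=o(r)$, $mr=o(L)$ and $\arg(1-\xi_e(w))=\pm(\phi-\pi/2)+\mO(r)$. With the appropriate sign of $\lambda_e$, it follows that
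\begin{equation}\label{prof}
n_e\ln|\beta_e(w)|=L\big(F_e(\phi)+o(1)\big),\qquad F_e(\phi)=\mu_e(\phi-\pi/2)-\pi|\mu_e|/2 .
\end{equation}
The condition on $\mu_e$ says that $F_e(\alpha_e)>-1$. Fix $\vartheta>0$ so small that the intervals $|\phi-\alpha_e|\le\vartheta$ lie in $]0,\pi[$ and $F_e\ge-1+(n_e+1)\vartheta$ on them. Set
\[
\eta=N^{-1}e^{-\vartheta L},\qquad b_e=\eta\,\zeta^{-\operatorname{sgn}(\kappa_e)N/n_e}\beta_e,\qquad b=\sum_eb_e .
\]
Let $b_N=b-\zeta^Nl$, where $l$ is the Lagrange interpolation polynomial of $\zeta^{-N}b$ on $Z$. Then $b_N|_Z=0$ and $T_N(b_N)=T_N(b)$.

On the unit circle,
\[
|\partial_{\xi_e}^j\beta_e|\le C_j\big(m+L/|1+m/N-\xi_e|\big)^j=\mO(N^j).
\]
Apply Hardy's inequality $\sum_{j\ge0}|\widehat F(j)|/(j+1)\le\pi\|F\|_{L^1}$, valid for $F\in H^1$, to the first two derivatives of $\beta_e$. It gives $\|\beta_e\|_{\mW}\le CL^2$ and $\|\beta_e\|_{\mW^1}\le CNL^2$. Thus $\|b_N\|_{\mW^1}\le CL^2e^{-\vartheta L}\to0$, and \eqref{bN} holds for large $N$. In case (A) we have $\eta=\mO(N^{-\infty})$, so $b_N\to0$ in $C^\infty$.

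\subsection{Quasimodes}

\begin{lemma}\label{small}
Uniformly for $|\phi-\alpha_e|\le\vartheta$, $\rho\le r\le1/\omega$ and $1\le j\le|\kappa_e|$,
\[
\ln t_j(z)=n_e\ln|\eta\beta_e(w)|+o(L).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: notation.} By reflection we may assume $\kappa_e=-k<0$. By the argument principle, $|w|>1$ if $e$ is major and $|w|<1$ if $e$ is minor. The other zeros of $f=p-z$ stay away from $S^1$. Hence $f=\zeta^{-k}f_+f_-$, where
\[
(f_+,f_-)=\begin{cases}((\zeta-w)a_+,\ a_-),&e\text{ major},\\(a_+,\ (1-w/\zeta)a_-),&e\text{ minor}.\end{cases}
\]
Here $a_+^{\pm1}$ are holomorphic and uniformly bounded in $|\zeta|<1+c$, and so are $a_-^{\pm1}$ in $|\zeta|>1-c$.

Call a quantity \emph{negligible} if it is $\mO(e^{-cm})$ for some $c>0$. It is then smaller than every power of $\delta$. We write $\equiv$ for equality up to a negligible term, in $L^2$ norm for functions. Call $h$ \emph{tame} if $\sum_j|\widehat h(j)|e^{m|j|/(3N)}\le e^{o(m)}$. This property is preserved by products and by $\Pi_\pm$.

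Each $\beta_{e'}$ is tame, being holomorphic and bounded by $e^{m^2/N}$ in $|\xi_{e'}|<1+m/N$. Since $m/N=o(r)$, the functions $f_\pm$, $1/f_\pm$ and $1/(\zeta-1/\bar w)$ are tame too. For tame $h$ and fixed $s$ with $sN\in\mathbf Z$,
\begin{equation}\label{loc}
\Pi_N(\zeta^{sN}h)\equiv\begin{cases}\Pi_+h,&s=0,\\\zeta^{sN}h,&0<s<1,\\\zeta^N\Pi_-h,&s=1,\\0,&s\notin[0,1].\end{cases}
\end{equation}

Call a side $e'$ \emph{forward} if $\kappa_{e'}<0$ and \emph{backward} if $\kappa_{e'}>0$. Split $b=b^++b^-$ into its forward and backward parts. A product of two $\beta$'s from different crossing points is uniformly negligible on $S^1$. This applies in particular to a forward and a backward side.

\emph{Step 2: construction.} Let $q$ be a polynomial of degree $<k$. The construction is linear in $q$, and the estimates are for $\|q\|=1$. Put $x_0=q/f_+$. Then $\Pi_+(fx_0)=0$ and $1/C\le\|x_0\|\le Cr^{-1/2}$.

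To a word $\mathbf e=(e_1,\dots,e_i)$ in the forward sides we associate the weight $|\mathbf e|=\sum_j1/n_{e_j}$ and the function $y_{\mathbf e}=x_0\prod_j(-b_{e_j}/f)$. Let $y=\sum_{|\mathbf e|<1}y_{\mathbf e}$, a finite sum which includes the empty word. By telescoping,
\[
(f+b^+)y=fx_0-f{\sum}'y_{\mathbf e}.
\]
The last sum is over the words of weight $\ge1$ whose weight drops below $1$ when the last letter is removed.

After applying $\Pi_N$, words of weight $>1$ are negligible by \eqref{loc}. Words involving two crossing points are negligible as well. The equation $i/n+j/(n+1)=1$ has no solution in positive integers $i,j$. So the only words left consist of a single letter $e'$ repeated $n_{e'}$ times, and
\begin{equation}\label{res1}
\Pi_N(f+b^+)y\equiv-\zeta^N\Pi_-(f_+H),\qquad H=\sum_{e'\text{ forward}}H_{e'},\quad H_{e'}=\frac{(-\eta\beta_{e'})^{n_{e'}}q}{f_+^2f^{n_{e'}-1}} .
\end{equation}

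We call $e$ \emph{special} if it is major and $k=1$. In case (B) every remaining side is special. Put
\[
S=\frac{\widehat H(-1)}{\zeta-1/\bar w}\ \text{ if $e$ is special},\qquad S=\sum_{j=1}^k\widehat H(-j)\zeta^{-j}\ \text{ otherwise}.
\]
In both cases $\Pi_-H-S$ has only frequencies $<-k$. Thus $x'=\zeta^kf_-^{-1}(\Pi_-H-S)$ has only negative frequencies, and it is tame. Our quasimode is
\[
x=x(q)=\Pi_N(y+\zeta^Nx')\equiv y+\zeta^Nx' .
\]
We have $\Pi_-(fx')=\Pi_-(f_+H)-\Pi_-(f_+S)$. The terms $\Pi_N(b^+\zeta^Nx')$ and $\Pi_N(b^-x_0)$ are negligible by \eqref{loc}, and $b^-(y-x_0)$ is negligible by Step 1. Together with \eqref{res1}, this gives
\begin{equation}\label{res2}
Mx\equiv-\zeta^N\Pi_-(f_+S)+\Pi_N(b^-\zeta^Nx').
\end{equation}

\emph{Step 3: upper bounds.} Near $\zeta_e$ we can write $H_e=\psi q/(\zeta-w)^d$. By the choice of $n_e$, we have $d=2$ if $e$ is special and $d=k$ otherwise. The quotient $\psi/(\eta\beta_e)^{n_e}$ is holomorphic, bounded and bounded away from zero in a fixed neighborhood of $\zeta_e$. Since $|\lambda_e|\asymp L$ and $m=o(L/r)$,
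\begin{equation}\label{der}
|\psi^{(j)}(w)|\le C_j(L/r)^j|\psi(w)|,\qquad|\psi'(w)|\asymp(L/r)|\psi(w)| .
\end{equation}
Put $\tau=|\psi(w)|(L/r)^{d-1}$. Note that $\tau\ge\delta^C$, $L/r\le N$ and $\eta L/r\to0$.

Each $H_{e'}$ is meromorphic in a fixed annulus $1-c'\le|\xi_{e'}|\le1$, and is negligible on the circle $|\xi_{e'}|=1-c'$. Its only possible pole there is $w$. There are three cases.
\begin{itemize}
\item If $e'=e$, the principal part at $w$ has coefficients $\mO(\tau)$.
\item If $e'$ is the other side at $z_e$, then $w$ is outside the annulus.
\item If $z_{e'}\ne z_e$, the principal part is negligible.
\end{itemize}
Subtract the principal part and apply Cauchy's estimates on $|\xi_{e'}|=1-c'$. We find that $\widehat H(-j)=\mO(\tau)$ for $1\le j\le k$. We also find that one of $\Pi_\pm H_{e'}$ is $\mO(\tau)$ on $S^1$ away from $\zeta_e$.

Near the points $\zeta_{e''}$ of the backward sides, $H_{e'}$ itself is negligible, so $x'=\mO(\tau)$ there. Away from these points $b^-$ is negligible. Therefore
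\begin{equation}\label{back}
\|b^-x'\|\le C\eta\tau .
\end{equation}

If $e$ is special, then $\|x_0\|\asymp r^{-1/2}$ and $\|S\|\le C\tau r^{-1/2}$. In that case $\Pi_-(f_+S)=f_+(1/\bar w)S$, where $f_+(1/\bar w)=\mO(r)$. So \eqref{res2} and \eqref{back} give
\begin{equation}\label{up}
\|Mx\|\le C\tau r^{1/2}\ \text{ if $e$ is special},\qquad\|Mx\|\le C\tau\ \text{ otherwise}.
\end{equation}
We also have $|H|\le C\eta|x_0/f_+|$ and $\|1/f_+\|_\infty\|1/f_-\|_\infty\le C/r$. These imply $\|y-x_0\|+\|x'\|\le C(\eta L/r)\|x_0\|$, so $\|x\|\sim\|x_0\|$.

By min-max, $t_1\le C\tau r$ if $e$ is special, and $t_k\le C\tau$ otherwise. In the first case $\tau\le C\eta L/r\to0$. The second case occurs only under (A), and then $\tau=\mO(N^{-\infty})$. In both cases $\|Mx\|=o(r)\|x\|$.

\emph{Step 4: lower bounds.} Since $t_{k+1}\ge r/C$, the $k$-dimensional space of quasimodes projects bijectively onto the span $\mathcal S$ of the first $k$ right singular vectors of $M$. Choose $q$ so that $x=x_1+x_2$, where $x_1$ is a multiple of the first singular vector and $x_2\perp\mathcal S$. Then $\|Mx_1\|\le t_1\|x\|$ and $\|x_2\|\le C\|Mx\|/r$.

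Let $\tilde q$ have degree $<k$ and norm $1$, and put $\tilde x_0=\tilde q/f_+$. For $v\in\C^N$, let $\mathcal L(v)$ be the coefficient of $\zeta^{N-1}$ in $v\tilde x_0$. Then $\|\mathcal L\|\le\|\tilde x_0\|$. Toeplitz matrices are symmetric about the antidiagonal, so
\[
\|\mathcal L\circ M\|=\|M\Pi_N\tilde x_0\|\le C\eta\|\tilde x_0\| .
\]
Consequently $|\mathcal L(Mx)|\le C\|\tilde x_0\|\big(t_1\|x_0\|+(\eta/r)\|Mx\|\big)$.

The functions $\Pi_-(f_+S)\tilde q/f_+$, $S\tilde q$ and $H\tilde q$ have the same coefficient of $\zeta^{-1}$. Moving the contours as in Step 3, we see that it equals $\pm\Res_w(H_e\tilde q)$ up to a negligible term. From \eqref{res2} and \eqref{back} we now obtain
\begin{equation}\label{low}
\Big|\Res_w\frac{\psi q\tilde q}{(\zeta-w)^d}\Big|\le C\|\tilde x_0\|\Big(t_1\|x_0\|+\frac\eta r\|Mx\|+\eta\tau\Big).
\end{equation}

If $e$ is special, the left hand side is $|\psi'(w)|\asymp\tau$. By \eqref{up}, the right hand side is $\le Ct_1/r+o(\tau)$. Hence $t_1\asymp\tau r=L|\psi(w)|$.

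Otherwise $d=k$ and we are in case (A). In the basis $(\zeta-w)^j$, $0\le j<k$, the bilinear form on the left of \eqref{low} has an antitriangular matrix with $\psi(w)$ on the antidiagonal. By \eqref{der} its entries are $\mO(N^k|\psi(w)|)$. So we can choose $\tilde q$ to make the left hand side $\ge N^{-C}|\psi(w)|$. As $\eta=\mO(N^{-\infty})$, we get
\[
N^{-C}|\psi(w)|\le t_1\le t_k\le N^C|\psi(w)|,
\]
and here $\ln N=o(L)$. Since $|\psi(w)|\asymp|\eta\beta_e(w)|^{n_e}$, the lemma follows in both cases.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Proposition \ref{dense}]
In both cases (A) and (B) we have $(n_e-1)\ln N=o(L)$. By Lemma \ref{small}, \eqref{prof} and the choice of $\vartheta$,
\[
\ln t_j\ge\ln\delta+\vartheta L+o(L),\qquad j\le|\kappa_e|,
\]
when $|\phi-\alpha_e|\le\vartheta$ and $\rho\le r\le1/\omega$. In this region, therefore,
\[
\Psi_e=C_{e,N}+|\kappa_e|\mu_eL\phi+o(L),
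\]
with $C_{e,N}$ independent of $z$. Apply Proposition \ref{red} with each sign, taking $h_e'$ supported in $|\phi-\alpha_e|<\vartheta$. Since $\int h_e''d\phi=0$ and $\int\phi h_e''d\phi=1$, the upper and the lower bound both equal $\frac{\Lambda_N}{2\pi}\sum_e|\kappa_e|\mu_e$, up to $o(\Lambda_N)$ in mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The set $\mathcal V$ is open in $\mW^1$, hence a Baire space. By transversality, $c_\pm(p)$ and $|p^{-1}(\Omega)|$ are continuous on it. Put $c_s=sc_+-(1-s)c_-$. For rational $s\in[0,1]$ and integers $j\ge1$, let
\[
\mathcal G_{s,j}=\big\{p\in\mathcal V;\ \E|R_N(p)/\Lambda_N-c_s(p)|<1/j\ \text{ for some }N\ge j\big\}.
\]
For fixed $N$, the law of $P_N^\delta$ depends continuously on $p$ in total variation. So $\mathcal G_{s,j}$ is open.

Let $p\in\mathcal V$ be a Laurent polynomial. The numbers $\frac1{2\pi}\sum_e|\kappa_e|\mu_e$ in Proposition \ref{dense} are dense in $[-c_-(p),c_+(p)]$. For suitable $\mu_e$, we thus have $p+b_N\in\mathcal G_{s,j}$ when $N$ is large, while $p+b_N\to p$. Laurent polynomials are dense in $\mW^1$, so $\mathcal G_{s,j}$ is dense in $\mathcal V$.

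The intersection of all $\mathcal G_{s,j}$ is a dense $G_\delta$ set. For $p$ in it, a diagonal argument gives every $c_s(p)$, $s\in[0,1]$, as a limit in mean along a subsequence. In case (A) the same proof applies in $\mU\cap C^\infty$, because $b_N\to0$ in $C^\infty$.
\end{proof}

\end{document}
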